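\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\sph}{\mathbb{S}^{d-1}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CL}{\mathcal{L}}

\begin{document}

\title[Truncated powers and integrals of Jacobi polynomials]
{Truncated powers on the unit sphere and a convolution formula for integrals of Jacobi polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of Xu's theorem that
\[
 \int_0^t (t-\theta)^\delta P_n^{(\alpha-\frac12,\beta-\frac12)}(\cos\theta)
 \left(\sin\tfrac{\theta}2\right)^{2\alpha}\left(\cos\tfrac{\theta}2\right)^{2\beta}d\theta>0,
 \qquad 0<t\le\pi,
\]
when $\alpha,\beta\in\NN_0$ are not both zero and $\delta\ge\alpha+1$. For $\beta=0$ and $\delta=\alpha+1$,
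the integral is a positive multiple of the convolution of the nonnegative functions $(1-\cos kt)/k^2$,
$n\le k\le n+\alpha$, and the other cases follow at once. The proof needs only orthogonality and the Laplace
transform, and it determines all zeros of the integral on $(0,\infty)$. A separate argument proves the
inequality for Gegenbauer polynomials conjectured by Beatson, zu Castell and Xu for every real parameter $\lambda>0$.
\end{abstract}

\maketitle

\section{Introduction}

Let $g$ be a continuous real function on $[0,\pi]$ and let $\sph$, $d\ge3$, be the unit sphere of $\RR^d$.
Distinct points $x_1,\ldots,x_N$ of $\sph$ give rise to the matrix
\[
  \big[g(\arccos\langle x_i,x_j\rangle)\big]_{i,j=1}^N .
\]
One calls $g$ {\it positive definite} on $\sph$ if all such matrices are positive semidefinite, and
{\it strictly positive definite} if they are also nonsingular. By a theorem of Schoenberg \cite{Sc}, the first
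property amounts to having an expansion in Gegenbauer polynomials
\begin{equation}\label{eq:schoenberg}
  g(\theta)=\sum_{n=0}^\infty a_nC_n^\lambda(\cos\theta),\qquad \lambda=\tfrac{d-2}2,\quad a_n\ge0,
\end{equation}
that converges at $\theta=0$. Xu and Cheney \cite{XC} showed that the second property holds if, in addition,
no $a_n$ is zero.

Beatson, zu Castell and Xu \cite{BCX} reduced a P\'olya criterion on the sphere to the positivity of the
coefficients of the truncated power $(t-\theta)_+^\delta$. This led them to the following conjecture, which we
give in the form considered in \cite{Xu}.

\begin{conj}\label{conj}
If $\lambda>0$ and $\delta\ge\lambda+1$, then for all $n\in\NN_0$ and $0<t\le\pi$,
\[
  F_n^{\lambda,\delta}(t):=\int_0^t(t-\theta)^\delta C_n^\lambda(\cos\theta)(\sin\theta)^{2\lambda}d\theta>0 .
\]
\end{conj}

The cases $\lambda=1,2,3$ were settled in \cite{BCX}, starting from the finite cosine expansion of
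$C_n^\lambda(\cos\theta)(\sin\theta)^{2\lambda}$. Xu \cite{Xu} obtained all $\lambda\in\NN$ from a more general
theorem on Jacobi polynomials. He iterates a contiguous relation and a quadratic transformation, passes to Bessel
functions in the limit, and then applies an inequality of Gasper for Bessel integrals; see \cite{Ga}. Later, Nie
and Ma \cite{NM}, Lu and Ma \cite{LM}, and Feng and Ge \cite{FG} proved that positive definiteness of functions
supported in $[0,\pi]$ passes from Euclidean space to the sphere in odd dimensions. That route requires both the
transfer theorem and the Euclidean result, and the transfer fails in even dimensions \cite{Ge,HZ}. Lu \cite{Lu}
proved strict positive definiteness of the truncated power with $\delta=\lambda+1$ on the spheres and real
projective spaces of every dimension at least two.

Our aim is to prove Xu's theorem directly, in about a page. Orthogonality locates the poles of the Laplace
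transform of the weighted Jacobi polynomial, and the zero of the weight at the origin forces the numerator of the
transform to be constant. The integral then factors as a convolution of nonnegative functions. No Bessel function,
asymptotic formula for Jacobi polynomials, or earlier positivity theorem is used, and the cosine coefficients never
have to be computed.

The model for the factorization is Euclidean. There one needs the complete monotonicity of $s^{-c}(s^2+1)^{-c}$,
which for $c\in\NN$ holds because $1/(s(s^2+1))$ is the Laplace transform of $1-\cos t$; see Askey \cite{As} and
Fields and Ismail \cite{FI}. On the sphere, the closest work appears to be \cite{Lu}, which lists complete
monotonicity among its keywords. We have seen only the opening of that paper, so we cannot compare the proofs in
detail, and we claim no priority for the Laplace transform formula itself.

The results are stated in Section 2. Section 3 begins with the proof of Xu's theorem and continues with a
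supplement, not needed for that proof, that treats real parameters.

\section{Main Results}

For $\alpha,\beta\ge0$, $\delta>0$ and $n\in\NN_0$, let
\begin{align*}
  u_n^{\alpha,\beta}(\theta)&:=P_n^{(\alpha-\frac12,\beta-\frac12)}(\cos\theta)
     \left(\sin\tfrac\theta2\right)^{2\alpha}\left(\cos\tfrac\theta2\right)^{2\beta},\\
  F_n^{(\alpha,\beta),\delta}(t)&:=\int_0^t(t-\theta)^\delta u_n^{\alpha,\beta}(\theta)\,d\theta,
\end{align*}
where $P_n^{(a,b)}$ is the Jacobi polynomial, normalized as in \cite{Sz}. The variables $\theta$ and $t$ range over
$[0,\infty)$ if $\alpha$ and $\beta$ are integers, and over $[0,\pi]$ otherwise. For $\lambda>0$, the polynomial
$C_n^\lambda$ is a positive multiple of $P_n^{(\lambda-\frac12,\lambda-\frac12)}$, so $F_n^{\lambda,\delta}$ is a
positive multiple of $F_n^{(\lambda,\lambda),\delta}$.

The first result is the main theorem of \cite{Xu}.

\begin{thm}\label{thm:main}
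Let $\alpha,\beta,n\in\NN_0$, $\delta\ge\alpha+1$ and $t>0$. Then $F_n^{(\alpha,\beta),\delta}(t)\ge0$. If $\alpha$
and $\beta$ are not both zero, the inequality is strict except when
\begin{equation}\label{eq:exception}
  \alpha=0,\quad \delta=1,\quad n\ge1\quad\text{and}\quad t\in2\pi\NN,
\end{equation}
in which case the integral is zero. In particular, it is then strict on $(0,\pi]$, which gives
Conjecture \ref{conj} for $\lambda\in\NN$.
\end{thm}

The abstract of \cite{Xu} has the range $0<t\le\pi$, while \cite[Theorem 2.1]{Xu} is worded for all $t>0$ and omits
\eqref{eq:exception}. On the larger range the exception is unavoidable. For example,
$u_1^{0,1}(\theta)=\frac14(\cos\theta+\cos2\theta)$, so that $F_1^{(0,1),1}(2\pi)=0$.

For non-integer parameters, the results of \cite{Xu} assume $\delta\ge\lceil\alpha\rceil+1$. The supplement removes
the ceiling in the following cases.

\begin{thm}\label{thm:real}
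Conjecture \ref{conj} is true for every real $\lambda>0$. More generally, let $\alpha>0$ and suppose that
$\beta\in\NN_0$ or $\beta-\alpha\in\NN_0$. Then $F_n^{(\alpha,\beta),\delta}(t)>0$ for $\delta\ge\alpha+1$,
$n\in\NN_0$ and $0<t\le\pi$.
\end{thm}

We know of no earlier proof of the conjecture for $2\lambda\notin\NN$. The values $2\lambda\in\NN$ recover the
following result, found in \cite{Xu} for $\delta\ge\lceil\frac d2\rceil$ and in \cite{Lu} for $\delta=\frac d2$.

\begin{cor}
If $d\ge3$, $\delta\ge\frac d2$ and $0<t\le\pi$, then $\theta\mapsto(t-\theta)_+^\delta$ is strictly positive
definite on $\sph$.
\end{cor}

Indeed, the coefficients $a_n$ of this function are positive multiples of $F_n^{\lambda,\delta}(t)$ with
$\lambda=\frac{d-2}2$. At $\theta=0$, its series \eqref{eq:schoenberg} has positive terms and is Abel summable,
the function being continuous. Hence the series converges there and \cite{XC} applies. For even $d$, only
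Theorem \ref{thm:main} is needed.

\section{Positivity of the Jacobi integrals}

For Theorem \ref{thm:main}, we use only that $p_n:=P_n^{(\alpha-\frac12,\beta-\frac12)}$ has degree $n$, has a
positive leading coefficient, and satisfies
\begin{equation}\label{eq:orth}
  \int_0^\pi u_n^{\alpha,\beta}(\theta)\cos k\theta\,d\theta=0,\qquad 0\le k<n .
\end{equation}
Like every orthogonal polynomial on $[-1,1]$, it has all its zeros in $(-1,1)$. Thus $p_n(1)>0$ and
$(-1)^np_n(-1)>0$. We write
\[
  \CL f(s):=\int_0^\infty e^{-st}f(t)\,dt\quad(s>0),\qquad (f*g)(t):=\int_0^tf(t-\theta)g(\theta)\,d\theta .
\]

\begin{lem}\label{lem:laplace}
For $\alpha,n\in\NN_0$, there is a constant $c>0$ such that
\[
  \CL u_n^{\alpha,0}(s)=c\,s\prod_{k=n}^{n+\alpha}\frac1{s^2+k^2}.
\]
\end{lem}

\begin{proof}
Since $\sin^2\frac\theta2=\frac12(1-\cos\theta)$, the function $u=u_n^{\alpha,0}$ is a cosine polynomial of degree
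$n+\alpha$. By \eqref{eq:orth}, it has the form $\sum_{k=n}^{n+\alpha}b_k\cos k\theta$. Hence, for some
polynomial $Q$,
\[
  \CL u(s)=\sum_{k=n}^{n+\alpha}\frac{b_k\,s}{s^2+k^2}=Q(s)\,s\prod_{k=n}^{n+\alpha}\frac1{s^2+k^2}.
\]
On the other hand, $u(\theta)=4^{-\alpha}p_n(1)\theta^{2\alpha}+O(\theta^{2\alpha+1})$, and the estimate holds on
all of $[0,\infty)$ because $u$ is bounded. Therefore
\[
  \lim_{s\to\infty}Q(s)=\lim_{s\to\infty}s^{2\alpha+1}\CL u(s)=4^{-\alpha}(2\alpha)!\,p_n(1)=:c>0 .
\]
A polynomial with a finite limit at infinity is constant, so $Q=c$.
\end{proof}

The parameter $\beta$ is raised, as in \cite{Xu}, by the classical relation \cite[(4.5.4)]{Sz}. Only the signs of
its coefficients matter, and these are quickly derived.

\begin{lem}\label{lem:beta}
For $\alpha,\beta\ge0$ and $n\in\NN_0$, there are constants $A,B>0$ such that
$u_n^{\alpha,\beta+1}=Au_n^{\alpha,\beta}+Bu_{n+1}^{\alpha,\beta}$.
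\end{lem}

\begin{proof}
With respect to the weight of the $p_k$, the polynomial $\frac{1+x}2P_n^{(\alpha-\frac12,\beta+\frac12)}(x)$ is
orthogonal to all polynomials of degree less than $n$. So it equals $Ap_n(x)+Bp_{n+1}(x)$. The leading
coefficients give $B>0$, and $x=-1$ then gives $A>0$. Now put $x=\cos\theta$ and multiply by
$(\sin\frac\theta2)^{2\alpha}(\cos\frac\theta2)^{2\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $h_0(t):=t^2/2$ and $h_k(t):=(1-\cos kt)/k^2$ for $k\in\NN$, so that $\CL h_k(s)=1/(s(s^2+k^2))$ for all
$k\in\NN_0$. Put $\varepsilon:=\delta-\alpha-1\ge0$. Since $F_n^{(\alpha,0),\delta}=t^\delta*u_n^{\alpha,0}$,
Lemma \ref{lem:laplace} gives
\[
  \CL F_n^{(\alpha,0),\delta}(s)=\frac{\Gamma(\delta+1)}{s^{\delta+1}}\,\CL u_n^{\alpha,0}(s)
   =\frac{c\,\Gamma(\delta+1)}{s^\varepsilon}\prod_{k=n}^{n+\alpha}\frac1{s(s^2+k^2)} .
\]
A continuous function of polynomial growth is determined by its Laplace transform. Hence
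\begin{equation}\label{eq:conv}
  F_n^{(\alpha,0),\delta}=c\,\Gamma(\delta+1)\;\frac{t^{\varepsilon-1}}{\Gamma(\varepsilon)}
     *h_n*h_{n+1}*\cdots*h_{n+\alpha},
\end{equation}
where the factor $t^{\varepsilon-1}/\Gamma(\varepsilon)$ is omitted if $\varepsilon=0$. Moreover, by repeated use of
Lemma \ref{lem:beta},
\begin{equation}\label{eq:sum}
  F_n^{(\alpha,\beta),\delta}=\sum_{k=n}^{n+\beta}\gamma_kF_k^{(\alpha,0),\delta}
  \qquad\text{with all }\gamma_k>0 .
\end{equation}

Every factor in \eqref{eq:conv} is nonnegative, so $F_n^{(\alpha,\beta),\delta}\ge0$. Every factor is also positive
almost everywhere, and the convolution of two such functions is positive at each $t>0$. Thus
$F_n^{(\alpha,\beta),\delta}(t)>0$ for all $t>0$ as soon as \eqref{eq:conv} has two or more factors, that is, unless
$\alpha=0$ and $\delta=1$.

In that remaining case, \eqref{eq:sum} is a combination of $h_n,\ldots,h_{n+\beta}$ with positive coefficients. It
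vanishes at $t>0$ exactly when $n\ge1$ and $kt\in2\pi\ZZ$ for all $n\le k\le n+\beta$. For $\beta\ge1$, this is
\eqref{eq:exception}.
\end{proof}

The proof of Xu's theorem is now complete, and we turn to real parameters. A finite cosine expansion is no longer
available, and we use squares in its place. This idea comes from Gasper \cite{Ga} and Askey and Gasper \cite{AG}.
The argument below is also a spherical counterpart of writing a truncated power as a mixture of self-convolutions
of balls; see Gneiting \cite{Gn}.

Two classical formulas are required. For $\lambda>0$ and $n\in\NN$, put
\[
  R:=C_{n-1}^{\lambda+1},\qquad V(\theta):=R(\cos\theta)(\sin\theta)^{2\lambda+1}.
\]
The derivative formula \cite[(18.9.20)]{DLMF} reads
\begin{equation}\label{eq:deriv}
  V'(\theta)=\frac{n(n+2\lambda)}{2\lambda}\,C_n^\lambda(\cos\theta)(\sin\theta)^{2\lambda},
\end{equation}
and Gegenbauer's product formula \cite[(18.17.5)]{DLMF}, with equal angles, reads
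\begin{equation}\label{eq:product}
  \int_0^\pi R(\cos^2r+\sin^2r\cos\phi)(\sin\phi)^{2\lambda+1}d\phi=\kappa\,R(\cos r)^2,
\end{equation}
where $\kappa>0$ does not depend on $r$.

\begin{lem}\label{lem:sine}
If $p\ge\lambda$ and $0<t\le\pi$, then
\[
  \int_0^t\left(\sin\tfrac{t-\theta}2\right)^pV(\theta)\,d\theta>0 .
\]
\end{lem}

\begin{proof}
Throughout, $x$ stands for $\tan^2\frac\theta2$. Let $y=\tan^2r$ with $0<r<\frac\pi2$. In \eqref{eq:product},
substitute $\sin\frac\theta2=\sin r\sin\frac\phi2$, $0\le\theta\le2r$. Then
$\cos\theta=\cos^2r+\sin^2r\cos\phi$ and
\[
  \sin\phi\,d\phi=\frac{\sin\theta\,d\theta}{\sin^2r},\qquad
  \sin^2\phi=\frac{\cos^2r}{\sin^4r}\,(y-x)\sin^2\theta .
\]
It follows that
\[
  H(y):=\int_0^\pi(y-x)_+^\lambda V(\theta)\,d\theta
   =\kappa\,\frac{(\sin r)^{4\lambda+2}}{(\cos r)^{2\lambda}}\,R(\cos r)^2 .
\]
So $H\ge0$ on $(0,\infty)$, with only finitely many zeros. We shall write $(\sin\frac{t-\theta}2)^p$ as a positive
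superposition of the functions $(y-x)_+^\lambda$. The sums and integrals involved have nonnegative terms and
bounded totals, and $V$ is bounded, so Fubini's theorem permits each interchange with the integral in $\theta$.

If $t=\pi$, the beta integral gives
\[
  \left(\sin\tfrac{\pi-\theta}2\right)^p=(1+x)^{-\frac p2}
   =\frac1{B(\lambda+1,\frac p2)}\int_0^\infty(y-x)_+^\lambda(1+y)^{-\lambda-1-\frac p2}\,dy .
\]
The integral in the lemma is therefore the integral of $H$ against a positive weight, and is positive.

If $t<\pi$, let $X=\tan^2\frac t2$ and $z=X-x$. For $0<\theta<t$ we have $0<z<X$ and
\[
  \sin\frac{t-\theta}2=\frac{\sqrt X-\sqrt x}{\sqrt{(1+X)(1+x)}}
   =\frac z{2\sqrt X(1+X)}\Big(1-\frac z{1+X}\Big)^{-\frac12}\big(1-q(z)\big)^{-1},
\]
where $q(z):=\frac12\big(1-\sqrt{1-z/X}\big)$. The power series of $q$ has nonnegative coefficients, $q(0)=0$, and
$q(z)<\frac12$. The binomial series now yields
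\begin{equation}\label{eq:series}
  \left(\sin\tfrac{t-\theta}2\right)^p=\sum_{k=0}^\infty e_k(X-x)^{p+k},\qquad e_k>0 .
\end{equation}
The integral $\int_0^t(X-x)^\nu V(\theta)\,d\theta$ equals $H(X)\ge0$ for $\nu=\lambda$. For $\nu>\lambda$, it is
the integral of $H$ against a positive weight on $(0,X)$, because
\[
  (X-x)_+^\nu=\frac1{B(\lambda+1,\nu-\lambda)}\int_0^X(y-x)_+^\lambda(X-y)^{\nu-\lambda-1}dy .
\]
Thus every term of \eqref{eq:series} makes a nonnegative contribution, and those with $k\ge1$ make a positive one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
We first consider $F_n^{\lambda,\delta}$. For $n=0$ the integrand is positive, so let $n\ge1$ and put
$\mu:=\delta-1\ge\lambda$. By \eqref{eq:deriv} and integration by parts,
\[
  F_n^{\lambda,\delta}(t)=\frac{2\lambda\delta}{n(n+2\lambda)}\int_0^t(t-\theta)^\mu V(\theta)\,d\theta .
\]
Let $\psi=\frac{t-\theta}2\in(0,\frac\pi2)$ and $\sigma=\sin\psi$. Euler's product for the sine gives
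\[
  \Big(\frac\psi{\sin\psi}\Big)^\mu=\prod_{j=1}^\infty\Big(1-\frac{\psi^2}{j^2\pi^2}\Big)^{-\mu},
\]
which is a power series in $\psi$ with nonnegative coefficients. The series of $\psi=\arcsin\sigma$ in $\sigma$ has
nonnegative coefficients as well. Consequently,
\[
  (t-\theta)^\mu=2^\mu\sum_{j=0}^\infty d_j\left(\sin\tfrac{t-\theta}2\right)^{\mu+j},\qquad d_0=1,\quad d_j\ge0 .
\]
We integrate against $V$ term by term, as before. Lemma \ref{lem:sine} then shows that $F_n^{\lambda,\delta}(t)>0$.

This proves the case $\beta=\alpha$. By the quadratic transformation \cite[(4.1.5)]{Sz}, the function
$P_n^{(\alpha-\frac12,-\frac12)}(\cos\theta)$ is a positive multiple of $C_{2n}^\alpha(\cos\frac\theta2)$. Hence
$F_n^{(\alpha,0),\delta}(t)$ is a positive multiple of $F_{2n}^{\alpha,\delta}(t/2)$, which proves the case
$\beta=0$. From either case, Lemma \ref{lem:beta} raises $\beta$ by any positive integer.
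\end{proof}

Two remarks conclude the paper. First, a reader interested only in Conjecture \ref{conj} for $\lambda\in\NN$ can
also dispense with Lemma \ref{lem:beta}. By orthogonality and parity, $C_n^\lambda(\cos\theta)(\sin\theta)^{2\lambda}$
contains only the $\lambda+1$ frequencies $n,n+2,\ldots,n+2\lambda$, and its Taylor series begins with
$C_n^\lambda(1)\theta^{2\lambda}$. The derivation of \eqref{eq:conv} applies unchanged and gives
\[
  F_n^{\lambda,\lambda+1}=(\lambda+1)!\,(2\lambda)!\,C_n^\lambda(1)\;h_n*h_{n+2}*\cdots*h_{n+2\lambda}.
\]
Second, it is conjectured in \cite{Xu} that $\delta\ge\alpha+1$ suffices for all positive non-integers $\alpha$ and
$\beta$. Theorem \ref{thm:real} confirms this when $\beta-\alpha\in\NN_0$. The other cases are not settled here.

\end{document}
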